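\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Quest}[Thm]{Question}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Solid and non-solid Fano threefold complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duarte Guerreiro proved that no quasismooth Fano 3-fold complete intersection of codimension 2 and Fano index at least 2 is birationally rigid. He showed that 18 families are not solid and conjectured that the general members of 21 other families are solid. This was known for one of them. We disprove the conjecture: in three of the 21 families, no quasismooth member is solid. On the other hand, we prove that the very general member is solid in eleven of the families, ten of which are new. For the very general members of the last seven, we exclude every strict Mori fibre space except del Pezzo fibrations of degree 1. We also determine, among all 40 families of higher index, those whose very general member is birational to a conic bundle and those whose very general member is stably rational. The obstruction is the torsion order, which we bound from below by reduction modulo a prime.
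\end{abstract}

\tableofcontents

\section{Introduction}

The Minimal Model Program turns a rationally connected 3-fold into a Fano 3-fold of Picard rank 1, a del Pezzo fibration or a conic bundle. We call the last two \emph{strict} Mori fibre spaces. One birational class may contain many Mori fibre spaces, and a basic problem is to decide which of the three kinds occur in it.

\begin{Def}[\cite{AO}]
A Fano variety is \textbf{solid} if it is not birational to a strict Mori fibre space.
\end{Def}

For quasismooth Fano 3-fold weighted hypersurfaces, the classification of the solid ones was completed by Okada \cite{OkSolid}. We refer to \cite{DO} for a survey. This paper concerns complete intersections of codimension 2 and Fano index at least 2. These form 40 families, numbered $86,\ldots,125$ as in \cite{DG}. Family 86 consists of intersections of two quadrics in $\PP^5$, which are rational, and we set it aside. Put $I=\{87,\ldots,125\}$ and
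\begin{align*}
I_{Cb}&=\{87,112,113,118,119\},\\
I_{dP}&=\{88,89,90,91,103,114,116,120,121,122,123,124,125\},
\end{align*}
and let $I_S$ consist of the other 21 elements of $I$. We start from the following results.

\begin{Thm}[\cite{DG,Ok100}]\label{thm:known}
Let $X$ be a quasismooth member of family $i\in I$.
\begin{enumerate}
\item If $i\in I_{Cb}$, then $X$ is birational to a conic bundle. If $i\in I_{dP}$, then $X$ is birational to a del Pezzo fibration.
\item If $i\in I_S$, then $X$ has a Sarkisov link to a non-quasismooth Fano 3-fold.
\item If $i=100$, then $X$ is solid.
\end{enumerate}
\end{Thm}

Parts 1 and 2 come from the main theorem of Duarte Guerreiro \cite{DG}. He conjectured that a general member of each family in $I_S$ is solid \cite[Conjecture~1.8]{DG}, while observing that certain special members of families 92 and 94 are not. Part 3 is due to Okada \cite{Ok100}, who classified all the Sarkisov links from $X$ and from its second Fano model. To our knowledge it is the only case of the conjecture that has been decided.

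\section*{Main results}

We split $I_S$ into three sets:
\begin{align*}
I_0&=\{92,98,115\},\\
I_1&=\{97,100,102,104,105,106,107,108,109,110,111\},\\
I_2&=\{93,94,95,96,99,101,117\}.
\end{align*}
Let $d_1\le d_2$ be the degrees of the equations and $\iota$ the Fano index. Then $I_1$ consists exactly of the families in $I$ with $d_2\ge 7\iota$. We call $X$ \textbf{very general} if the coefficients of its two equations are algebraically independent over $\mathbb{Q}$. This holds outside countably many hypersurfaces of the parameter space.

\begin{Thm}\label{thm:main}
Let $X$ be a quasismooth member of family $i\in I_S$.
\begin{enumerate}
\item If $i\in I_0$, then $X$ is not solid.
\item If $i\in I_1$ and $X$ is very general, then $X$ is solid. Moreover, $X$ is not stably birational to any strict Mori fibre space of dimension 3.
\item If $i\in I_2\cup\{98,115\}$ and $X$ is very general, then any strict Mori fibre space of dimension 3 stably birational to $X$ is a del Pezzo fibration of degree 1.
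\end{enumerate}
\end{Thm}

\begin{Cor}
Conjecture 1.8 of \cite{DG} is false. It fails for every quasismooth
\[
X_{6,8}\subset\PP(1,2,2,3,3,5),\qquad X_{10,12}\subset\PP(1,2,3,4,5,9),\qquad X_{12,15}\subset\PP(1,3,4,5,6,11).
\]
\end{Cor}

The same method answers two further questions for all the families at once. In particular, it shows that the list $I_{Cb}$ in Theorem \ref{thm:known} cannot be enlarged.

\begin{Thm}\label{thm:cb}
Let $X$ be a very general member of family $i\in I$. Then $X$ is not stably rational, and $X$ is birational to a conic bundle if and only if $i\in I_{Cb}$.
\end{Thm}

These results fall short of a full classification of the solid members in two ways. We prove solidity for very general members, and not on a Zariski open set. We also leave open the following question, which is all that remains for very general members.

\begin{Quest}
Is a very general member of a family in $I_2$ birational to a del Pezzo fibration of degree 1?
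\end{Quest}

Our proof of solidity does not use the Sarkisov Program. The torsion order of a rationally connected strict Mori fibre space of dimension 3 has no prime factor greater than 5. For $i\in I_1$ we show that the torsion order of $X$ is divisible by 7 or by 11.

The method for such lower bounds is well established. Differential forms on inseparable covers were introduced in this context by Koll\'ar \cite{Ko95}. Totaro \cite{To} combined them with the specialisation of the diagonal due to Voisin \cite{Vo} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}. Chatzistamatiou and Levine \cite{CL} used them to bound torsion orders, and Okada \cite{OkStable} applied them to weighted hypersurfaces. Working on an open subset of the special fibre follows Schreieder and Lange \cite{Sch,LS}, and degenerating to a smaller Newton polytope is in the spirit of Nicaise and Ottem \cite{NO}. We add a criterion that can be checked on five monomials of the equation, and we apply it to the solidity problem.

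\paragraph{Structure of the paper.} Sections \ref{sect:notation} and \ref{sect:prelim} fix notation and collect what we need about torsion orders. In Section \ref{sect:nonsolid} we construct the fibrations for the families in $I_0$. Section \ref{sect:charp} contains the criterion in characteristic $p$. In Section \ref{sect:excl} we use it to exclude strict Mori fibre spaces. The numerical data for each family are in Section \ref{sect:table}.

\section{Notation}\label{sect:notation}

Varieties are defined over $\CC$ unless another field is named. Fano 3-folds and Mori fibre spaces are $\mathbb{Q}$-factorial and terminal. For each $i\in I$ we name the coordinates so that the members of family $i$ are
\[
X\colon (f=g=0)\subset\PP=\PP(\iota,a_y,a_v,a_z,a_t,a_w)
\]
with homogeneous variables $u,y,v,z,t,w$, where
\[
a_w=a_y+a_v,\qquad \deg f=d_1=a_w+a_z,\qquad \deg g=d_2=a_w+a_t.
\]
The numbers $\iota,a_y,a_v,a_z,a_t$ are listed in Section \ref{sect:table}. In each case $\gcd(a_y,a_v,a_z,a_t)=1$. We put
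\[
d=a_y+a_v+a_z+a_t,
\]
and we write $\mathbf{p}_v$ and $\mathbf{p}_w$ for the coordinate points of $v$ and $w$.

Suppose that
\begin{equation}\label{eq:linear}
f=wz+f',\qquad g=wt+g',
\end{equation}
where $f'$ and $g'$ do not involve $w$. In the terminology of \cite{DG}, $\mathbf{p}_w$ is then a linear cyclic quotient singularity. Over any field, eliminating $w$ identifies the locus $z\neq0$ in $X$ with the locus $z\ne0$ in the hypersurface
\begin{equation}\label{eq:F}
F:=tf'-zg'=0 .
\end{equation}
Every form of degree $d$ in $u,y,v,z,t$ that lies in the ideal $(z,t)$ arises in this way.

\section{Preliminaries}\label{sect:prelim}

\subsection{The torsion order}

Let $U$ be a smooth variety over an algebraically closed field $k$. The diagonal gives a $k(U)$-point of $U$, whose class we denote by $\delta_U\in\CH_0(U_{k(U)})$. For a projective variety $W$ we write $A_0(W)\subset\CH_0(W)$ for the subgroup of classes of degree zero.

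\begin{Def}
Let $W$ be a smooth projective rationally connected complex variety and $x\in W(\CC)$. The \textbf{torsion order} $\Tor(W)$ is the order of $\delta_W-x$ in $A_0(W_{\CC(W)})$.
\end{Def}

This number is finite and independent of $x$. It is a stable birational invariant and equals 1 for projective space; see \cite{CL}. For singular $W$ we define it on any resolution. Resolutions of Fano varieties are rationally connected \cite{Zh}, so $\Tor(X)$ is defined for our 3-folds. If $U$ is a smooth non-complete variety birational to $W$, then
\begin{equation}\label{eq:open}
\Tor(W)\cdot\delta_U=0,
\end{equation}
provided that $U$ is quasi-projective. Indeed, we can compute the torsion order on a smooth projective compactification of $U$ and take $x$ in the boundary.

\subsection{Torsion orders of strict Mori fibre spaces}

The next lemma belongs to the classical theory of zero-cycles on rational surfaces (compare \cite{CT}). We derive it from two theorems of Manin and Iskovskikh on a smooth projective geometrically rational surface $S$ over a field of characteristic zero \cite{Is79}, \cite[\S4]{Is96}:
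\begin{itemize}
\item if $S$ is minimal, then it is a conic bundle or a del Pezzo surface of Picard rank 1;
\item if $S$ has a rational point and $K_S^2\ge5$, then $S$ is rational.
\end{itemize}

\begin{Lem}\label{lem:surface}
Let $S$ be a smooth projective geometrically rational surface over a field $L$ of characteristic zero, with $S(L)\ne\emptyset$. Suppose that $A_0(S)$ contains an element of odd prime order $p$. Then $S$ has no conic bundle structure, and either $p=3$ and $K_S^2\le3$, or $p=5$ and $K_S^2\le1$.
\end{Lem}

\begin{proof}
The Galois group of $L$ acts on the geometric Picard group of $S$ through a finite group. Let $G$ be a Sylow $p$-subgroup of it. The corresponding extension of $L$ has degree prime to $p$, so the given element survives over it. We may therefore assume that the Galois group acts through $G$. Since $A_0$ is a birational invariant, $S$ is not rational.

Suppose that $S$ has a conic bundle structure, and pass to a relatively minimal model. The two components of a singular geometric fibre would be exchanged by an element of $G$. This is impossible because $|G|$ is odd. Hence this model has $K^2=8$ and is rational, a contradiction.

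It follows that a minimal model of $S$ is a del Pezzo surface of Picard rank 1 and degree $e$, with $K_S^2\le e\le4$. The group $G$ acts on the lattice $K^\perp$ of this surface without non-zero invariants. Every non-trivial irreducible rational representation of a $p$-group has dimension divisible by $p-1$. Thus $p-1$ divides the rank $9-e\in\{5,6,7,8\}$ of the lattice, and
\[
(p,e)\in\{(3,3),(3,1),(5,1),(7,3)\}.
\]
The last case does not occur, since the Weyl group of $E_6$ has order $2^7\cdot3^4\cdot5$.
\end{proof}

\begin{Prop}\label{prop:upper}
Let $Y\to B$ be a rationally connected strict Mori fibre space of dimension 3, and let $p$ be an odd prime dividing $\Tor(Y)$. Then $Y\to B$ is a del Pezzo fibration. Moreover, either $p=3$ and its degree is at most 3, or $p=5$ and its degree is 1.
\end{Prop}

\begin{proof}
The base $B$ is $\PP^1$ or a rational surface. In the first case we resolve the singularities of $Y$. They are isolated, so we can do this without changing the generic fibre. In the second case we compose with a birational map $B\dashrightarrow\PP^1\times\PP^1$ and a projection, and then resolve. In both cases we obtain a morphism $\pi\colon W\to\PP^1$ from a smooth projective model of $Y$. Its generic fibre $S$ is the given del Pezzo surface in the first case and a conic bundle over a projective line in the second. By \cite{GHS}, $\pi$ has a section $\sigma$.

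Put $L=\CC(W)$ and $\tau=\pi(\delta_W)\in\PP^1(L)$. The fibre of $W_L\to\PP^1_L$ over $\tau$ is $S_L$, and it contains the $L$-points $\delta_W$ and $\sigma(\tau)$. Their difference lies in $A_0(S_L)$, which is a torsion group because $S$ is geometrically rational. Its push-forward to $W_L$ is rationally equivalent to $\delta_W-\sigma(0)$, and so has order $\Tor(Y)$. Hence $A_0(S_L)$ has an element of order $p$, and Lemma \ref{lem:surface} applies.
\end{proof}

\section{Non Solid Families}\label{sect:nonsolid}

In this section we prove part 1 of Theorem \ref{thm:main}. The degrees and weights are as follows.
\begin{center}
\begin{tabular}{cccccccccc}\toprule
Family&$d_1$&$d_2$&$d$&$u$&$y$&$v$&$z$&$t$&$w$\\\midrule
92&6&8&9&2&2&3&1&3&5\\
98&10&12&13&2&4&5&1&3&9\\
115&12&15&16&3&5&6&1&4&11\\\bottomrule
\end{tabular}
\end{center}
The three families share the relations $a_z=1$, $a_t=\iota+1$ and $d_1=2a_v$. The fibration comes from the coefficient of $v^2$ in \eqref{eq:F}.

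\begin{Prop}\label{prop:pencil}
Let $X$ be a quasismooth member of a family in $I_0$. There is a non-constant regular function on $X\cap(z\ne0)$ whose general fibre is an open subset of
\begin{itemize}
\item a hypersurface of degree 4 in $\PP(1,1,1,2)$, for family 92;
\item a hypersurface of degree 6 in $\PP(1,1,2,3)$, for families 98 and 115.
\end{itemize}
\end{Prop}

\begin{proof}
Since $2a_w>d_2$, the equations are linear in $w$. The coefficients of $w$ have degrees $a_z$ and $a_t$, and their linear parts are independent by quasismoothness at $\mathbf{p}_w$. After a change of coordinates the equations therefore have the form \eqref{eq:linear}. So $X\cap(z\ne0)$ is the hypersurface $F|_{z=1}=0$ in $\mathbb{A}^4$.

As $3a_v\ge d$ and $F\in(z,t)$, we can write
\[
F=Av^2+Bv+C,\qquad A,B,C\in(z,t)\subset\CC[u,y,z,t].
\]
The form $A$ has degree $\iota+1$. Hence $A=ct+z\ell$, where $\ell$ has degree $\iota$ and $c$ is the coefficient of $v^2$ in $f$.

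\paragraph{Suppose $c\neq0$.} We take $A$ as a new coordinate $t$, which does not change the ideal $(z,t)$. The fibre of $t/z^{\iota+1}$ over $\lambda\ne0$ is
\begin{equation}\label{eq:fibre}
\lambda v^2+B(u,y,1,\lambda)\,v+C(u,y,1,\lambda)=0 .
\end{equation}
Every monomial of $B$ is divisible by $z$ or $t$. So a monomial $u^ay^b$ of $B(u,y,1,\lambda)$ has weight at most $\deg B-1$, and similarly for $C$. This gives the following bounds.
\begin{center}
\begin{tabular}{cll}\toprule
Family& $u^ay^b$ in $B$ & $u^ay^b$ in $C$\\\midrule
92& $2a+2b\le5$, so $a+b\le2$ & $2a+2b\le8$, so $a+b\le4$\\
98& $2a+4b\le7$, so $a+2b\le3$ & $2a+4b\le12$, so $a+2b\le6$\\
115& $3a+5b\le9$, so $a+2b\le3$ & $3a+5b\le15$, so $a+2b\le6$\\\bottomrule
\end{tabular}
\end{center}
Give $(u,y,v)$ the new weights $(1,1,2)$ for family 92 and $(1,2,3)$ for the other two. Then \eqref{eq:fibre} has degree 4 or 6, respectively. Homogenising with a variable of weight 1 gives the claim.

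\paragraph{Suppose $c=0$.} Then $\mathbf{p}_v\in X$, because $a_v$ does not divide $d_2$. In families 98 and 115, $v$ is the only variable of weight $a_v=d_1/2$. So all the partial derivatives of $f$ vanish at $\mathbf{p}_v$, contrary to quasismoothness.

Hence $X$ belongs to family 92. The monomial $wv$ does not occur in $g$, so quasismoothness at $\mathbf{p}_v$ forces $v^2u$ or $v^2y$ to occur in $g$. Thus $\ell$ involves $u$ or $y$, and we may choose the coordinates of weight 2 so that $A=zu$. The fibre of $u/z^2$ over $\lambda\ne0$ is
\[
\lambda v^2+B(\lambda,y,1,t)\,v+C(\lambda,y,1,t)=0 .
\]
A monomial $y^at^b$ coming from $B$ satisfies $2a+3b\le6$. It is not $y^3$, because $B\in(z,t)$, so $a+b\le2$. One coming from $C$ satisfies $2a+3b\le9$, so $a+b\le4$. We conclude as before, with the weights $(1,1,2)$ for $(y,t,v)$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:main}]
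A general hypersurface of degree 4 in $\PP(1,1,1,2)$, or of degree 6 in $\PP(1,1,2,3)$, is a smooth del Pezzo surface. Uniruledness is preserved under specialisation \cite[IV.1]{Ko96}, so every component of every such hypersurface is uniruled.

Resolve $X$ and the map of Proposition \ref{prop:pencil}, and take the Stein factorisation. We obtain a smooth projective model of $X$ fibred over a curve, with uniruled general fibre. Its canonical divisor is not pseudo-effective over the curve. The relative Minimal Model Program therefore ends with a Mori fibre space whose base dominates the curve \cite[Corollary~1.3.3]{BCHM}.
\end{proof}

\section{Inseparable covers of a torus}\label{sect:charp}

Throughout this section $k$ is an algebraically closed field of characteristic $p>0$. Let $M$ be a lattice of rank 3 and $T=\Spec k[M]$, and write $\chi^e$ for the character of $e\in M$. We fix $e_1,\ldots,e_4\in M$ with the following properties.
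\begin{itemize}
\item[(A)] They are the vertices of a tetrahedron with a lattice point $e_0$ in its interior.
\item[(B)] They are affinely independent in $M/pM$. If $\alpha\in\mathbb{F}_p^4$ is the unique vector with $\sum\alpha_ie_i=0$ and $\sum\alpha_i=1$, then at most one $\alpha_i$ is zero.
\end{itemize}
By (B), over any field of characteristic $p$ the linear relations among the $e_i$ are exactly the multiples of $\alpha$. Put
\[
\Phi=\chi^{e_1}+\chi^{e_2}+\chi^{e_3}+\chi^{e_4},\qquad V\colon (s^p=\Phi)\subset\mathbb{A}^1\times T .
\]
Since $d\Phi\ne0$, the scheme $V$ is integral. Its smooth locus $U$ is the locus where $d\Phi$ does not vanish.

\begin{Thm}\label{thm:charp}
If $N\delta_U=0$ in $\CH_0(U_{k(U)})$, then $p$ divides $N$.
\end{Thm}

\subsection{The critical points}

If all the $\alpha_i$ are non-zero, we choose any basis $x_1,x_2,x_3$ of the characters and put $T'=T$.

Otherwise we renumber so that $\alpha_4=0$. Let $\lambda\colon M\to\ZZ$ be the surjective linear map which takes a common value $c$ at $e_1,e_2,e_3$ and a larger value at $e_4$. Applying $\lambda$ to $\sum\alpha_ie_i=0$ shows that $p$ divides $c$. Translating all the $e_i$ by an element of $pM$ does not change $V$ up to isomorphism, so we may assume that $c=0$. By (A), we then have $1\le\lambda(e_0)<\lambda(e_4)$. Choose the basis $x_1,x_2,x_3$ so that $\lambda$ is the exponent of $x_3$, and put
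\[
T'=\Spec k[x_1^{\pm1},x_2^{\pm1},x_3].
\]

In both cases the function $\Phi$ and the 3-form
\[
\Theta=\chi^{e_0}\dlog x_1\wedge\dlog x_2\wedge\dlog x_3
\]
are regular on $T'$.

\begin{Lem}\label{lem:crit}
The function $\Phi$ has finitely many critical points on $T'$. Each of them is the origin of \'etale local coordinates $\xi_1,\xi_2,\xi_3$ in which $\Phi=\xi_1\xi_2+h(\xi_3)$.
\end{Lem}

\begin{proof}
Let $b\in T$ be a critical point and put $c_i=\chi^{e_i}(b)\neq0$. Then $\sum c_ie_i=0$, so $(c_i)$ is a multiple of $\alpha$ and all the $\alpha_i$ are non-zero. In particular $p\ne2$, because $\sum\alpha_i=1$. The Hessian of $\Phi$ at $b$ is the bilinear form
\[
(\nu,\nu')\mapsto\sum c_i\,\nu(e_i)\,\nu'(e_i)\qquad\text{on }\operatorname{Hom}(M,k).
\]
If $\nu$ is in its radical, then $(c_i\nu(e_i))$ is again a linear relation among the $e_i$. Hence $\nu(e_i)$ does not depend on $i$, and $\nu=0$ by affine independence. So the Hessian is non-degenerate and $b$ is isolated. As $p\ne2$, the Hessian is also non-degenerate on some plane.

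If $\alpha_4=0$, all the critical points therefore lie on $x_3=0$. There $\Phi$ restricts to $\chi^{e_1}+\chi^{e_2}+\chi^{e_3}$ on a 2-dimensional torus. The same argument shows that the critical points of this restriction are non-degenerate. Again there are finitely many critical points, and at each of them the Hessian is non-degenerate on a plane.

Now work in the henselian local ring of a critical point. Take coordinates for which the Hessian in $\xi_1,\xi_2$ is non-degenerate. The curve $\partial\Phi/\partial\xi_1=\partial\Phi/\partial\xi_2=0$ is \'etale over the $\xi_3$-line. After translating $\xi_1$ and $\xi_2$ by functions of $\xi_3$, it is the curve $\xi_1=\xi_2=0$. Then
\[
\Phi-\Phi(0,0,\xi_3)=q_{11}\xi_1^2+q_{12}\xi_1\xi_2+q_{22}\xi_2^2,
\]
where $q_{12}^2-4q_{11}q_{22}$ is a unit. By Hensel's lemma, in any characteristic, the right-hand side is a product of two linear forms in $\xi_1,\xi_2$ that are independent at the origin. We take these as the new $\xi_1,\xi_2$.
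\end{proof}

\subsection{A regular 2-form}

Choose a rational 2-form $\theta$ on $T$ with $d\Phi\wedge\theta=\Theta$, and let $\eta$ be its pull-back to $V$. Two choices of $\theta$ differ by a multiple of $d\Phi$, which pulls back to $d(s^p)=0$. So $\eta$ does not depend on the choice. Write $e_i=(e_{i1},e_{i2},e_{i3})$ and
\[
\Phi_j=x_j\frac{\partial\Phi}{\partial x_j}=\sum_{i=1}^4e_{ij}\chi^{e_i}.
\]
None of the $\Phi_j$ is zero, and
\begin{equation}\label{eq:eta}
\eta=\frac{\chi^{e_0}}{\Phi_1}\dlog x_2\wedge\dlog x_3
=\frac{\chi^{e_0}}{\Phi_2}\dlog x_3\wedge\dlog x_1
=\frac{\chi^{e_0}}{\Phi_3}\dlog x_1\wedge\dlog x_2 .
\end{equation}
Hence $\eta$ is regular on $U$. It is non-zero, because $ds,\dlog x_2,\dlog x_3$ form a basis of $\Omega^1_{k(V)/k}$.

By resolution of singularities for 3-folds \cite{CP}, there is a smooth projective variety $W$ containing $U$ as a dense open subset.

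\begin{Prop}\label{prop:form}
The form $\eta$ is regular on $W$. Its pull-back to the smooth locus of any prime divisor $E\subset W\setminus U$ is zero.
\end{Prop}

\begin{proof}
It suffices to prove both claims at the generic point of such a divisor $E$. They hold as soon as we can write
\begin{equation}\label{eq:log}
\eta=a\,\dlog b_1\wedge\dlog b_2\qquad\text{with }\ord_E(a)>0 .
\end{equation}
Indeed, let $\varpi$ be a local equation of $E$. Then such a form equals $d\varpi\wedge\omega_1+\varpi\omega_2$ with $\omega_1$ and $\omega_2$ regular. It is enough to obtain \eqref{eq:log} after an \'etale base change.

Define $\nu\colon M\to\ZZ$ by $\nu(e)=\ord_E(\chi^e)$, and put $\mu=\min_{1\le i\le4}\nu(e_i)$. Then $\ord_E(\Phi_j)\ge\mu$ for all $j$.

\paragraph{Suppose $\ord_E(\Phi_j)=\mu$ for some $j$.} If $\nu=0$, then $x_1,x_2,x_3$ and $\Phi_j$ are units along $E$, and $s$ is regular along $E$. The valuation $\ord_E$ then has a centre on $U$, contrary to $E\subset W\setminus U$. So $\nu\ne0$. Since $e_0$ is an interior point, we have $\nu(e_0)>\mu$. Hence the $j$-th expression in \eqref{eq:eta} has the form \eqref{eq:log}.

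\paragraph{Suppose $\ord_E(\Phi_j)>\mu$ for all $j$.} The residues of the four functions $\varpi^{-\mu}\chi^{e_i}$ in $k(E)$ give a non-zero linear relation among the $e_i$. It is a multiple of $\alpha$, so $\nu(e_i)=\mu$ if and only if $\alpha_i\ne0$.

If all the $\alpha_i$ are non-zero, then $\nu=0$ and $\mu=0$. So $\ord_E$ has a centre on $T$, contained in $\Phi_1=\Phi_2=\Phi_3=0$. If $\alpha_4=0$, then $\nu$ is a positive multiple of $\lambda$ and again $\mu=0$. So $\ord_E$ has a centre on $T'$, contained in $x_3=\Phi_1=\Phi_2=0$. The derivative $\partial\Phi/\partial x_3$ also vanishes there, because $\lambda(e_4)\ge2$.

In both cases the centre is one of the critical points of Lemma \ref{lem:crit}. In the coordinates given there, write $\Theta=\gamma\,d\xi_1\wedge d\xi_2\wedge d\xi_3$ with $\gamma$ regular. Since
\[
d\Phi\wedge\dlog\xi_2\wedge d\xi_3=d\xi_1\wedge d\xi_2\wedge d\xi_3,
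\]
we get $\eta=\gamma\,\xi_3\,\dlog\xi_2\wedge\dlog\xi_3$. As $\xi_3$ vanishes at the centre, this has the form \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
We argue as in \cite[Lemma~2.2]{To}. Correspondences between smooth projective $k$-varieties act on Hodge cohomology. The action depends only on rational equivalence classes, is compatible with composition, and extends the usual pull-back \cite[\S3.1]{CR}. We let a 3-cycle $\Gamma$ on $W\times W$ act on $H^0(W,\Omega^2_W)$ by
\[
\omega\mapsto \mathrm{pr}_{2*}\big(\mathrm{cl}(\Gamma)\cup \mathrm{pr}_1^*\omega\big).
\]
The diagonal $\Delta$ acts as the identity. A subvariety which does not dominate the second factor acts as zero, because the resulting form vanishes on a dense open set; see \cite[Proposition~3.2.2]{CR}.

Suppose that $N\delta_U=0$. By the localisation sequence, $N\Delta$ is rationally equivalent to a cycle each of whose components either does not dominate the second factor or lies in $(W\setminus U)\times W$. Let $\Gamma$ be a component of the second kind. Put $Z=\mathrm{pr}_1(\Gamma)$ and let $Z'\to Z$ be a projective resolution. Then $\Gamma$ is the birational image of a subvariety of $Z'\times W$. So its action factors through the pull-back
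\[
H^0(W,\Omega_W^2)\to H^0(Z',\Omega^2_{Z'}).
\]
This map kills $\eta$: trivially if $\dim Z\le1$, and by Proposition \ref{prop:form} if $\dim Z=2$. We conclude that $N\eta=0$. Since $\eta\ne0$, the prime $p$ divides $N$.
\end{proof}

\section{Exclusion}\label{sect:excl}

We identify a monomial in $y,v,z,t$ with its exponent vector in $\ZZ^4$. For each family, Section \ref{sect:table} gives a prime $p$ and monomials $m_1,\ldots,m_5$ with the following properties.
\begin{itemize}
\item[(T1)] Each $m_i$ is divisible by $z$ or $t$. The monomials $m_1,\ldots,m_4$ and $u^pm_5$ have degree $d$.
\item[(T2)] The integer $n=|\det(m_1,\ldots,m_4)|/d$ is not divisible by $p$.
\item[(T3)] There are positive integers $\beta_i$ with $\prod_{i=1}^4m_i^{\beta_i}=(yvzt)^{\sum\beta_i}$.
\item[(T4)] There are integers $\alpha_i$, at most one of them divisible by $p$, with $\sum\alpha_i\equiv1$ and $\sum_{i=1}^4\alpha_im_i\equiv m_5$ modulo $p$.
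\end{itemize}

\begin{Thm}\label{thm:tor}
Let $X$ be a very general member of a family in $I$, and let $p$ be the prime listed for this family. Then $p$ divides $\Tor(X)$.
\end{Thm}

\begin{proof}
Let $k=\overline{\mathbb{F}}_p$.

\paragraph{Step 1: The special fibre.} By (T1) there are forms $f_0,g_0$ over $\mathbb{F}_p$ of the shape \eqref{eq:linear} for which \eqref{eq:F} reads
\[
u^pm_5=m_1+m_2+m_3+m_4 .
\]
Let $M\subset\ZZ^4$ be the lattice of Laurent monomials of degree zero in $y,v,z,t$, and choose a Laurent monomial $e$ of degree 1. The chart $yvzt\ne0$ of $\PP$ is $\mathbb{A}^2\times T$, with coordinates $s=u/\chi^{\iota e}$ and $w/\chi^{a_we}$ on $\mathbb{A}^2$. On this chart, the scheme $f_0=g_0=0$ is isomorphic to the variety $V$ of Section \ref{sect:charp} for
\[
e_i=m_i-m_5-p\iota e\in M,\qquad 1\le i\le4 .
\]
Since $\ZZ^4=M\oplus\ZZ e$, the differences $e_i-e_1$ generate a sublattice of index $n$ in $M$. Hence (T2) and (T4) give condition (B). Condition (A) follows from (T3), with $e_0=(1,1,1,1)-m_5-p\iota e$. So Theorem \ref{thm:charp} applies to the smooth locus $U$ of $V$.

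\paragraph{Step 2: The lift.} Let $R$ be the ring of Witt vectors of $k$ and $K$ its fraction field. Every residue class in $\ZZ_p$ is uncountable. We can therefore lift all the coefficients of $f_0$ and $g_0$, including the zero ones, to algebraically independent elements of $\ZZ_p\subset R$. Choose an isomorphism $\overline K\simeq\CC$ that carries these lifts to the coefficients of $X$.

The lifted equations define a closed subscheme of $\mathbb{A}^2\times\Spec R[M]$. Let $\mathcal{U}$ be its open subscheme on which their Jacobian matrix has rank 2. Then $\mathcal{U}$ is smooth over $R$ and its special fibre is $U$. Its geometric generic fibre is a non-empty quasi-affine open subset of $X$.

\paragraph{Step 3: Specialisation.} Put $N=\Tor(X)$. By \eqref{eq:open}, $N$ kills the diagonal class of $\mathcal{U}_{\overline K}$. The rational equivalence involved is defined over a finite extension of $K$. We replace $K$ by this extension and $R$ by its integral closure in it. This is again a discrete valuation ring with residue field $k$.

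Let $\mathcal{O}$ be the local ring of $\mathcal{U}$ at the generic point of $U$. It is a discrete valuation ring with fraction field $L=K(\mathcal{U}_K)$ and residue field $k(U)$. The $\mathcal{O}$-scheme $\mathcal{U}\times_R\mathcal{O}$ has a specialisation homomorphism \cite[\S20.3]{Fu}
\[
\CH_0(\mathcal{U}_L)\to\CH_0(U_{k(U)}),
\]
for which properness is not needed. The diagonal defines a section over $\mathcal{O}$, so this map sends the diagonal class to $\delta_U$. Hence $N\delta_U=0$, and $p$ divides $N$ by Theorem \ref{thm:charp}.
\end{proof}

\begin{Ex}
Family 108 is $X_{14,16}\subset\PP(2,4,7,3,5,11)$ with variables $u,y,v,z,t,w$. The special fibre is
\[
wz+u^7-v^2-t^2y=wt+y^4+z^3v=0
\]
in characteristic 7. Eliminating $w$ gives $u^7t=v^2t+t^3y+y^4z+z^4v$. The four monomials on the right have determinant $\pm95=\pm19\cdot5$. They satisfy
\[
m_1^2m_2m_3m_4=(yvzt)^5,\qquad m_1^5m_2m_3^5m_4^4=t\,(y^3v^2z^3t)^7 .
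\]
\end{Ex}

\begin{proof}[Proof of parts 2 and 3 of Theorem \ref{thm:main}]
Let $Y$ be a strict Mori fibre space of dimension 3 that is stably birational to $X$. Then $Y$ is rationally connected and $\Tor(Y)=\Tor(X)$. If $i\in I_1$, this number is divisible by 7 or 11 by Theorem \ref{thm:tor}, which contradicts Proposition \ref{prop:upper}. If $i\in I_2\cup\{98,115\}$, it is divisible by 5. By the same proposition, $Y$ is then a del Pezzo fibration of degree 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cb}]
By Theorem \ref{thm:tor} we have $\Tor(X)>1$, so $X$ is not stably rational. If $i\notin I_{Cb}$, the listed prime is odd, so $X$ is not birational to a conic bundle by Proposition \ref{prop:upper}. The converse is part 1 of Theorem \ref{thm:known}.
\end{proof}

\section{The Table}\label{sect:table}

Each row gives a family, its Fano index and the weights of $y,v,z,t$. These determine $\PP$, $d_1$ and $d_2$ as in Section \ref{sect:notation}. The remaining columns contain the data of conditions (T1)--(T4). Checking a row amounts to computing one $4\times4$ determinant and two products of monomials.

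{\small
\begin{longtable}{cclcllcll}
\toprule
Family&$\iota$&$a_y,a_v,a_z,a_t$&$p$&$m_1,\ m_2,\ m_3,\ m_4$&$m_5$&$n$&$\beta$&$\alpha$\\\midrule
\endhead
87&2&$2,1,1,1$&2&$y^2t,\ z^4v,\ v^3zt,\ t^3y$&$z$&11&$5,2,3,1$&$1,1,1,0$\\
88&2&$2,1,1,3$&3&$y^2t,\ t^2v,\ v^5z^2,\ z^5y$&$z$&14&$3,2,1,1$&$1,1,1,1$\\
89&2&$2,3,1,1$&3&$v^2z,\ y^3t,\ t^4v,\ z^5y$&$z$&17&$7,5,3,2$&$1,2,1,0$\\
90&2&$4,1,1,3$&3&$y^2z,\ t^3,\ v^8z,\ yz^2t$&$t$&8&$3,2,1,2$&$1,2,0,1$\\
91&2&$2,1,3,3$&3&$z^3,\ zt^2,\ y^3t,\ yv^4z$&$z$&8&$1,3,2,2$&$2,1,1,0$\\
92&2&$2,3,1,3$&3&$v^2t,\ t^2v,\ y^4z,\ yvz^4$&$t$&5&$1,2,1,1$&$1,0,2,1$\\
93&2&$2,3,1,5$&5&$t^2z,\ v^2t,\ y^3t,\ yv^2z^3$&$z$&4&$1,1,1,1$&$2,2,4,3$\\
94&2&$2,5,1,3$&5&$v^2z,\ t^2v,\ y^4t,\ z^9y$&$z$&13&$4,5,3,1$&$3,4,2,2$\\
95&2&$4,1,3,5$&5&$t^2z,\ y^2t,\ z^4v,\ yv^6z$&$z$&7&$2,3,1,1$&$4,2,4,1$\\
96&2&$4,3,1,5$&5&$t^2v,\ y^2t,\ v^4z,\ z^9y$&$z^3$&11&$3,5,2,1$&$4,2,4,1$\\
97&2&$2,7,1,5$&7&$v^2z,\ t^3,\ y^5t,\ z^{13}y$&$z$&26&$13,7,5,1$&$0,6,3,6$\\
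98&2&$4,5,1,3$&5&$v^2t,\ t^3y,\ y^3z,\ z^8v$&$t$&11&$5,2,3,1$&$3,1,3,4$\\
99&2&$6,1,3,5$&5&$t^3,\ y^2z,\ z^3y,\ v^7zt$&$v^2z$&7&$2,3,1,1$&$3,3,4,1$\\
100&2&$4,7,1,3$&7&$v^2z,\ t^5,\ y^3t,\ z^{11}y$&$z$&22&$11,3,7,1$&$0,2,4,2$\\
101&2&$2,5,3,5$&5&$yv^2z,\ t^2v,\ z^5,\ y^5t$&$yz$&7&$2,3,1,1$&$1,3,3,4$\\
102&2&$2,5,3,7$&7&$t^2z,\ v^2t,\ y^5t,\ z^5y$&$z$&6&$1,3,1,1$&$4,0,6,5$\\
103&2&$4,3,3,5$&5&$t^3,\ y^3z,\ v^4z,\ yz^2t$&$t$&4&$1,1,1,1$&$3,1,0,2$\\
104&2&$8,1,5,7$&7&$t^3,\ y^2z,\ z^4v,\ v^{16}z$&$t$&18&$6,9,2,1$&$5,0,6,4$\\
105&2&$2,7,3,5$&7&$v^2z,\ t^2v,\ z^4t,\ y^6t$&$z$&6&$2,2,1,1$&$5,4,6,0$\\
106&2&$2,9,3,7$&7&$v^2z,\ t^3,\ y^9z,\ z^4v$&$t$&9&$4,3,1,1$&$4,5,0,6$\\
107&2&$4,3,5,7$&7&$t^2z,\ y^3t,\ z^3y,\ v^4t$&$z$&4&$1,1,1,1$&$3,1,4,0$\\
108&2&$4,7,3,5$&7&$v^2t,\ t^3y,\ y^4z,\ z^4v$&$t$&5&$2,1,1,1$&$5,1,5,4$\\
109&2&$2,11,5,9$&11&$v^2z,\ t^3,\ y^9t,\ z^5y$&$z$&10&$5,3,1,1$&$0,4,10,9$\\
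110&2&$4,9,5,7$&7&$v^2t,\ t^3y,\ y^5z,\ z^5$&$yt$&6&$3,1,1,1$&$0,5,2,1$\\
111&2&$6,5,7,9$&7&$t^3,\ y^3t,\ z^3y,\ v^4z$&$yz$&4&$1,1,1,1$&$2,1,5,0$\\
\midrule
112&3&$3,2,1,1$&2&$y^2t,\ v^3z,\ t^5v,\ z^4y$&$z$&17&$7,5,2,3$&$1,1,1,0$\\
113&3&$3,1,2,2$&2&$y^2t,\ z^3t,\ t^4,\ yv^3z$&$z$&9&$3,2,1,3$&$1,1,1,0$\\
114&3&$3,2,1,4$&3&$y^2t,\ t^2v,\ v^4z^2,\ z^7y$&$z$&11&$5,3,2,1$&$2,2,1,2$\\
115&3&$5,6,1,4$&5&$v^2t,\ t^4,\ y^3z,\ yvz^5$&$z$&7&$3,1,2,1$&$4,4,1,2$\\
116&3&$3,4,2,5$&3&$t^2v,\ v^3z,\ z^5v,\ y^4z$&$t$&8&$4,1,1,2$&$2,1,1,0$\\
117&3&$3,5,4,7$&5&$t^2v,\ v^3z,\ z^3t,\ y^4t$&$z$&4&$1,1,1,1$&$3,4,4,0$\\
\midrule
118&4&$2,3,1,3$&2&$v^2t,\ y^3t,\ z^7y,\ t^2v$&$z$&7&$3,2,1,1$&$1,1,1,0$\\
119&4&$2,5,1,3$&2&$v^2z,\ y^5z,\ t^3y,\ z^6v$&$t$&15&$7,2,5,1$&$1,1,1,0$\\
120&4&$4,3,1,5$&3&$t^2v,\ y^2t,\ v^4z,\ z^9y$&$z$&11&$3,5,2,1$&$2,2,1,2$\\
121&4&$6,1,3,5$&3&$t^3,\ y^2z,\ z^3y,\ v^7zt$&$z$&7&$2,3,1,1$&$2,1,1,0$\\
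122&4&$2,5,3,5$&3&$yv^2z,\ t^2v,\ z^5,\ y^5t$&$z$&7&$2,3,1,1$&$2,2,1,2$\\
123&4&$2,7,3,5$&3&$v^2z,\ t^2v,\ y^6t,\ z^5y$&$yz$&7&$2,3,1,1$&$2,2,2,1$\\
124&4&$6,5,7,9$&5&$t^3,\ y^3t,\ z^3y,\ v^4z$&$z$&4&$1,1,1,1$&$3,1,2,0$\\
\midrule
125&5&$5,3,2,7$&3&$y^2t,\ t^2v,\ v^5z,\ z^6y$&$z$&7&$3,2,1,1$&$1,1,1,1$\\
\bottomrule
\end{longtable}}

\end{document}
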